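# A short proof of the definability dichotomy for finite-valued CSPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dawar and Wang proved that every finite-valued constraint satisfaction problem is either definable in fixed-point logic with counting or undefinable even in infinitary counting logic. Their proof rests on the Thapper–Živný dichotomy, the definability of the ellipsoid method, and a chain of reductions from 3-SAT. We give a short proof that uses none of these. The main new step is an isolation lemma: if XOR cannot be expressed, then one unary cost function, applied equally to all variables, selects a unique optimal solution. This lemma also yields a short proof of the Thapper–Živný dichotomy itself, without fractional polymorphisms.

## 1. Introduction

### 1.1 The theorem

Let $D$ be a finite nonempty set. A *language* $\Gamma$ is a set, possibly infinite, of functions $f:D^{\mathrm{ar}(f)}\to\mathbb Q_{\ge0}$. An *instance* $I$ has a finite set $V$ of variables and a finite family $C$ of constraints $c=(\sigma_c,f_c,q_c)$. Here $f_c\in\Gamma$, $\sigma_c\in V^{\mathrm{ar}(f_c)}$ and $q_c\in\mathbb Q_{\ge0}$. For $x\in D^V$ put
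$$I(x)=\sum_{c\in C}q_c\,f_c(x\circ\sigma_c),\qquad \mathrm{Opt}(I)=\min_x I(x).$$

The set $\langle\Gamma\rangle$ consists of the functions obtained from such a sum by minimising over some of its variables. The language $\Gamma_c$ consists of the functions obtained from members of $\Gamma$ by fixing some arguments, possibly none, to elements of $D$. A language $\Delta$ *has XOR* if some binary $f\in\langle\Delta\rangle$ has $\operatorname{argmin}f=\{(a,b),(b,a)\}$ with $a\ne b$.

A language is a *core* if for each $a\in D$ there is an instance all of whose optimal solutions use the value $a$. A *core of $\Gamma$* is a restriction of $\Gamma$ to a subset of $D$ that is a core and preserves the optimum of every instance. Any minimal nonempty subset that preserves all optima gives one. Nonnegative weights and preservation of optima are as in [16], and are implicit in [9].

We use the two encodings of instances as relational structures given in [9].

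* **Fixed encoding**, for finite $\Gamma$. The universe consists of $V$, $C$ and a linearly ordered set $B$ of positions. For each $f\in\Gamma$, a relation lists the tuples $(\sigma_c,c)$ with $f_c=f$. Relations on $C\times B$ give the numerators and denominators of the weights in binary.
* **Uniform encoding**, for arbitrary $\Gamma$. The universe also contains the functions used and the tuples over $D$ up to their largest arity. Relations give the function, weight and $i$-th variable of each constraint, the $i$-th entry of each tuple ($i\in B$), and the value table of each function.

In the *decision problem* a threshold $\tau$ is also written on $B$, and we ask whether $\mathrm{Opt}(I)\le\tau$.

FPC is inflationary fixed-point logic with counting. We write $C^k$ for infinitary logic with counting quantifiers and $k$ variables, and $C^\omega=\bigcup_kC^k$. The logic $C^\omega$ contains FPC [15].

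**Theorem (Dawar and Wang [9]).** *Let $\Gamma'$ be a core of $\Gamma$. The following hold in the fixed encoding if $\Gamma$ is finite, and in the uniform encoding for every $\Gamma$.*

**(a)** *If $\Gamma'_c$ does not have XOR, then the binary representation of $\mathrm{Opt}(I)$ is definable in FPC. So is the decision problem.*

**(b)** *If $\Gamma'_c$ has XOR, then for every $k$ there are two $C^k$-equivalent instances with different optima, and the decision problem is not definable in $C^\omega$.*

### 1.2 Previous proofs

The proof in [9] has three ingredients.

1. **The Thapper–Živný theorem** [16] says that, without XOR, the basic linear programming relaxation (BLP) is exact. Its proof constructs a binary symmetric fractional polymorphism, using hyperplane arrangements and Markov chains on generalised fractional polymorphisms. It then passes to symmetric fractional polymorphisms of all arities, and from these to the BLP, by results of Kolmogorov, Thapper and Živný [14].
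2. **Linear programming is definable in FPC.** Anderson, Dawar and Holm [1] proved this by simulating the ellipsoid method.
3. **3-SAT is not definable in $C^\omega$** [2, 5]. Logical reductions carry this through 4-NAE-SAT, 3-NAE-SAT, Max-Cut and several closures of the language.

The second ingredient can be replaced using known ideas. Colour refinement reduces a linear program to a quotient [11], and Butti and Dalmau [6] and Barto and Butti [4] developed this connection for CSPs and valued CSPs. Dawar and Wang later made the lower bound linear in the size of the instance [10]. That refinement is not part of the theorem above, and we do not reprove it. To my knowledge, every previous route to the theorem depends on the first ingredient, which contains most of the difficulty.

### 1.3 What is new

Section 3 replaces the whole first ingredient by three short arguments: a two-point inequality, an isolation lemma, and a symmetrisation. The isolation lemma (Lemma 3) and this route to exactness of the BLP are the main contribution. They use no polymorphisms, Markov chains or LP duality.

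The other two ingredients are replaced by direct arguments built from known ideas. Section 4 uses colour refinement in the manner of [4, 11]. Section 5 applies a single gadget construction to Cai–Fürer–Immerman graphs [7]. Finite and infinite languages are treated together.

Besides elementary facts about rational polytopes, the proof uses two classical results.

* **Khachiyan's theorem.** The optimum of an explicitly given rational linear program is computable in polynomial time [17].
* **The Immerman–Vardi theorem.** Fixed-point logic defines every polynomial-time query on ordered finite structures. In particular, FPC defines every polynomial-time function of data defined on its number sort (see [15]).

## 2. Tie-breaking and cores

Passing to a core changes no optimum. In (a) we may therefore read every function as its restriction. In (b) we may replace each function of $\Gamma'$ by a fixed extension in $\Gamma$. **From now on, $\Gamma$ is a core.**

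Let $\mathcal E$ be the set of functions that belong to $\langle\Gamma_c\rangle$ up to a rational additive constant. Both $\langle\Gamma\rangle$ and $\mathcal E$ are closed under nonnegative rational combinations, renaming variables, adding dummy variables, and minimising over variables. The set $\mathcal E$ is also closed under fixing a variable to a value, since we can fix it in every constraint. All scalars below are rational.

We repeatedly use the following observation.

> **Tie-breaking.** Let $F,G$ be rational-valued functions on a finite set. For all sufficiently small $\varepsilon>0$, the minimisers of $F+\varepsilon G$ are the minimisers of $G$ on $\operatorname{argmin}F$. The same holds for $LF+G$ with $L$ sufficiently large.

The next lemma is a variant of one due to Huber, Krokhin and Powell [13].

**Lemma 1.** *There is $P:D^D\to\mathbb Q$ in $\langle\Gamma\rangle$ such that:*

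1. *the identity map minimises $P$, and every minimiser is a permutation of $D$;*
2. *every $Q:D^D\to\mathbb Q$ in $\langle\Gamma\rangle$ is constant on $\operatorname{argmin}P$.*

*Proof.* Let $I$ be the disjoint union of the instances in the definition of a core. Every optimal solution of $I$ is onto $D$. Fix one, $s$. The function $y\mapsto I(y\circ s)$ on $D^D$ lies in $\langle\Gamma\rangle$ and has minimum $\mathrm{Opt}(I)$. Each of its minimisers is therefore onto, and so is a permutation.

Among the functions on $D^D$ in $\langle\Gamma\rangle$ whose minimisers are all permutations, choose $P$ with the fewest minimisers. After permuting the variables, we may assume that the identity is one of them. If some $Q$ were not constant on $\operatorname{argmin}P$, then the minimisers of $P+\varepsilon Q$ would form a proper subset of $\operatorname{argmin}P$. This contradicts the choice of $P$. ∎

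Fixing $y_d=d$ in $P$ for all $d\ne a$ gives:

> **(U1)** For each $a\in D$ there is a unary $u_a\in\mathcal E$ whose only minimiser is $a$.

Taking a nonnegative multiple of $u_a$ or $u_b$ and adding a constant gives:

> **(U2)** For $a\ne b$, every function $\{a,b\}\to\mathbb Q$ extends to a unary function in $\mathcal E$.

## 3. Without XOR, the basic LP is exact

Throughout this section, $\Gamma_c$ does not have XOR. The first lemma adapts the familiar fact that a non-submodular Boolean function, together with unary functions, expresses XOR [8].

**Lemma 2.** *Suppose $H\in\mathcal E$ has exactly two minimisers $s,t\in D^V$. Let $p\in V$ satisfy $a:=s_p\ne t_p=:b$. Then for every binary $f\in\mathcal E$ and every $v\in V$,*
$$f(s_v,a)+f(t_v,b)\ \le\ f(s_v,b)+f(t_v,a).\tag{1}$$

*Proof.* By (U2), choose a unary $w\in\mathcal E$ with $w(a)=-f(s_v,a)$ and $w(b)=-f(t_v,b)$. For $x,y\in D^V$ put
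$$g(x,y)=f(x_v,y_p)+f(y_v,x_p)+w(x_p)+w(y_p).$$
Then $g(s,s)=g(t,t)=0$. If (1) fails, then $g(s,t)=g(t,s)<0$. By tie-breaking, $H(x)+H(y)+\varepsilon g(x,y)$ then has exactly the minimisers $(s,t)$ and $(t,s)$. Minimising over all variables except $x_p$ and $y_p$ gives XOR, a contradiction. ∎

For a unary function $w$ and $x\in D^V$, write $w[x]=\sum_{v\in V}w(x_v)$.

**Lemma 3 (Isolation).** *For every $F:D^V\to\mathbb Q$ in $\mathcal E$ there is a unary $u\in\mathcal E$ such that $u[\cdot]$ has exactly one minimiser on $\operatorname{argmin}F$.*

*Proof.* **Step 1: choose $u$ generically.** Let $U\subseteq\mathbb Q^D$ be the set of unary functions in $\mathcal E$. Choose $w_1,\dots,w_d\in U$ that span the same vector space as $U$ and include all the $u_a$.

The vectors $(w_i[s]-w_i[t])_{i\le d}$, for $s,t\in D^V$, are finite in number. So there is $\gamma\in\mathbb Q_{>0}^d$ that is orthogonal to none of the nonzero ones. Put $u=\sum_i\gamma_iw_i$. Then, for all $s,t\in D^V$,
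$$u[s]=u[t]\quad\Longrightarrow\quad w[s]=w[t]\ \text{ for every }w\in U.\tag{2}$$
Let $R$ be the set of minimisers of $u[\cdot]$ on $\operatorname{argmin}F$. Suppose for a contradiction that $|R|\ge2$.

**Step 2: cut $R$ down to two points.** Put $\Phi(x)=(w_i(x_v))_{i\le d,\,v\in V}$. For each $s\in R$, the sum $\sum_vu_{s_v}(x_v)$ is a linear function of $\Phi(x)$, and by (U1) its only minimiser is $x=s$. Hence the points $\Phi(s)$, $s\in R$, are distinct, and each is a vertex of their convex hull.

This polytope has at least two vertices, so it has an edge, say with ends $\Phi(s)$ and $\Phi(t)$. Thus there is a function $\ell(x)=\sum_{i,v}\ell_{i,v}w_i(x_v)$, with rational coefficients, whose minimisers on $R$ are exactly $s$ and $t$. For small $\delta>0$, the function
$$G(x)=u[x]+\delta\ell(x)=\sum_{i,v}(\gamma_i+\delta\ell_{i,v})\,w_i(x_v)$$
has positive coefficients, so it lies in $\mathcal E$. By tie-breaking, its minimisers on $\operatorname{argmin}F$ are $s$ and $t$. By tie-breaking again, $H=F+\varepsilon G\in\mathcal E$ has exactly the minimisers $s$ and $t$.

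**Step 3: sum the inequalities (1).** Since $s,t\in R$, (2) gives $w[s]=w[t]$ for every $w\in U$. Choose $p$ with $a:=s_p\ne t_p=:b$. As $u_a[s]=u_a[t]$ but $u_a(a)\ne u_a(b)$, there is another coordinate $r\ne p$ with $s_r\ne t_r$.

Let $f(x_r,x_p)$ be obtained from $H$ by minimising over all other variables. Its minimisers are exactly $(s_r,a)$ and $(t_r,b)$. So (1), which holds for every $v$, is strict for $v=r$.

The functions $w=f(\cdot,a)$ and $w'=f(\cdot,b)$ lie in $U$. Summing (1) over all $v\in V$ gives
$$w[s]+w'[t]\ <\ w'[s]+w[t].$$
This contradicts $w[s]=w[t]$ and $w'[s]=w'[t]$. ∎

Every permutation of the variables preserves $u[\cdot]$. A permutation that also preserves $F$ must therefore fix the unique minimiser in Lemma 3. This proves:

**Corollary 4.** *Every $F\in\mathcal E$ has a minimiser that is invariant under all permutations of the variables that preserve $F$.*

A *fractional solution* of an instance $I$ consists of a probability distribution $\mu_v$ on $D$ for each variable and a distribution $\lambda_c$ on $D^{\mathrm{ar}(f_c)}$ for each constraint. The $i$-th marginal of $\lambda_c$ must equal $\mu_{\sigma_c(i)}$. The cost is $\sum_cq_c\sum_\nu\lambda_c(\nu)f_c(\nu)$. The least cost, $\mathrm{BLP}(I)$, is the value of a linear program. Clearly $\mathrm{BLP}(I)\le\mathrm{Opt}(I)$.

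To prove equality, we turn a fractional solution into an ordinary solution of a cover of $I$, much as in [4, 6]. We choose the cover to be symmetric.

**Proposition 5.** *$\mathrm{BLP}(I)=\mathrm{Opt}(I)$ for every instance $I$ over $\Gamma_c$.*

*Proof.* Take a rational optimal fractional solution, with common denominator $m$. Let $Z_v\subseteq D^m$ be the set of words in which each $a\in D$ occurs $m\mu_v(a)$ times. For each constraint $c$, form a matrix with $m$ columns in which each tuple $\nu$ occurs as a column $m\lambda_c(\nu)$ times. Its $i$-th row $z^{c,i}$ lies in $Z_{\sigma_c(i)}$.

Define an instance $J$ with variables $(v,z)$, for $v\in V$ and $z\in Z_v$. For each $c\in C$ and each permutation $\pi\in S_m$, it has a constraint with function $f_c$, weight $q_c/m!$ and $i$-th variable $(\sigma_c(i),\,z^{c,i}\circ\pi)$.

The assignment $(v,z)\mapsto z_1$ gives this constraint column $\pi(1)$ of the matrix of $c$. Its total cost is therefore $\mathrm{BLP}(I)$, so $\mathrm{Opt}(J)\le\mathrm{BLP}(I)$.

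For $\rho\in S_m$, the map $(v,z)\mapsto(v,z\circ\rho)$ sends the constraint for $(c,\pi)$ to the constraint for $(c,\pi\circ\rho)$. It therefore preserves the cost function of $J$. Since $S_m$ is transitive on each $Z_v$, Corollary 4 gives an optimal solution of $J$ of the form $(v,z)\mapsto h(v)$. Its cost is $I(h)$. Hence
$$\mathrm{Opt}(I)\le I(h)=\mathrm{Opt}(J)\le\mathrm{BLP}(I).\qquad∎$$

## 4. Proof of part (a)

We define in FPC an *ordered* instance with the same optimum as $I$, using ordered colour refinement (see [15]).

Call two elements of $V\sqcup C$ *$i$-adjacent* if one is a constraint and the other is its $i$-th variable. We maintain a partition of $V\sqcup C$ with linearly ordered classes. It is represented by the relation $x\prec x'$, meaning that the class of $x$ precedes that of $x'$.

Initially $V$ is the first class. The constraints follow, grouped and ordered lexicographically by the codes of their functions and weights. In the uniform encoding, the code of a function is its table, listed in the definable lexicographic order of the tuples.

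For a class $Y$, let $N(x,i,Y)$ be the number of elements of $Y$ that are $i$-adjacent to $x$. In each round, split every class according to the vectors $(N(x,i,Y))_{i,Y}$, and order its parts lexicographically by these vectors. The indices $(i,Y)$ are already linearly ordered, so a round is described by a first-order formula with counting terms. A round only adds pairs to $\prec$. The final order is therefore an inflationary fixed point, and is definable in FPC.

At the fixed point no class splits. So for each class $K$ of constraints:

* all members of $K$ have the same function $f_K$ and weight $q_K$;
* their $i$-th variables lie in a single class $A_{K,i}$;
* all elements of $A_{K,i}$ occur equally often as the $i$-th variable of a member of $K$.

Let $\bar I$ be the instance whose variables are the classes of variables, with one constraint $((A_{K,i})_i,\ f_K,\ |K|q_K)$ for each $K$. We claim that
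$$\mathrm{Opt}(I)\ \le\ \mathrm{Opt}(\bar I)\ =\ \mathrm{BLP}(\bar I)\ \le\ \mathrm{Opt}(I).\tag{3}$$

The first inequality holds because a solution of $\bar I$ pulls back to a solution of $I$ of the same cost. The equality is Proposition 5.

For the last inequality, take an optimal solution $h$ of $I$. Let $\mu_A$ be the distribution of $h(v)$ for uniformly random $v\in A$. Let $\lambda_K$ be the distribution of $h\circ\sigma_c$ for uniformly random $c\in K$. When $c$ is uniform in $K$, its $i$-th variable is uniform in $A_{K,i}$. So these distributions form a fractional solution of $\bar I$, and its cost is $I(h)$. This proves (3).

Number each class by counting the elements that precede it. This defines the data $(A_{K,i},f_K,q_K,|K|)$ on the number sort. The linear program for $\bar I$ has polynomial size, because arities are bounded in the fixed encoding and tables are explicit in the uniform one. By Khachiyan's theorem and the Immerman–Vardi theorem, FPC defines its value and can compare it with a threshold. By (3), that value is $\mathrm{Opt}(I)$. ∎

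## 5. Proof of part (b)

We use Hella's bijective game [12] in the following form. A *$k$-system* between two finite relational structures is a nonempty set $W$ of partial isomorphisms, closed under restriction, with this property:

> For each $p\in W$ with $|p|<k$, there is a bijection $\beta$ between the universes such that $p\cup\{(v,\beta v)\}\in W$ for every $v$.

A $k$-system implies $C^k$-equivalence. Indeed, induction on formulas shows that each $p\in W$ preserves all $C^k$-formulas with parameters in its domain. At a counting quantifier, restrict $p$ to the at most $k-1$ parameters and use $\beta$ to match the witnesses.

### 5.1 Two graphs

Write $\alpha(G)$ for the independence number of $G$. The following graphs are Cai–Fürer–Immerman graphs [7] over a complete graph, presented as conflict graphs of linear systems as in [3].

**Lemma 6.** *For every $k\ge1$ there are graphs $G_0,G_1$ with $\alpha(G_0)>\alpha(G_1)$ and a $2k$-system between them.*

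*Proof.* Let $n=2k+1$. For $\theta\in\mathbb F_2$, the vertices of $G_\theta$ are the pairs $(i,x)$ with $i\in\{1,\dots,n\}$, $x\in\mathbb F_2^n$, $x_i=0$ and $\sum_jx_j=\theta$. Distinct vertices $(i,x)$ and $(j,y)$ are adjacent if $i=j$ or $x_j\ne y_i$.

Call an $n\times n$ matrix over $\mathbb F_2$ *alternating* if it is symmetric with zero diagonal. An independent set has at most $n$ vertices. One of size $n$ is the list of rows of an alternating matrix whose row sums all equal $\theta$. For $\theta=0$, the zero matrix is such a matrix. For $\theta=1$ there is none, because the entries of an alternating matrix sum to $0$ and $n$ is odd. So $\alpha(G_0)=n>\alpha(G_1)$.

Let $W$ consist of the partial maps from $G_0$ to $G_1$ that have the form $(i,x)\mapsto(i,x+M_i)$ for some alternating matrix $M$ with rows $M_i$. These maps are partial isomorphisms, because $M_{ij}=M_{ji}$.

Let $p\in W$ be given by $M$, with $|p|<2k$. Call $i$ *used* if some $(i,x)$ lies in the domain of $p$. Used rows of $M$ have sum $1$, and at least two indices are unused. For each $i$, define $M^{(i)}$ as follows.

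* If row $i$ of $M$ has sum $1$, put $M^{(i)}=M$.
* Otherwise $i$ is unused. Choose another unused index $j$, and obtain $M^{(i)}$ from $M$ by flipping the entries $(i,j)$ and $(j,i)$.

In both cases $M^{(i)}$ is alternating, agrees with $M$ on the used rows, and has sum $1$ in row $i$. So $\beta(i,x)=(i,x+M^{(i)}_i)$ is a bijection between the vertex sets. For $v=(i,x)$, the matrix $M^{(i)}$ shows that $p\cup\{(v,\beta v)\}\in W$. ∎

An *arc* is an ordered pair of adjacent vertices. Let $p\in W$ have $|p|\le2k-2$. Take a bijection $\beta$ for $p$ and, for each vertex $v$, a bijection $\beta_v$ for $p\cup\{(v,\beta v)\}$. Then
$$(v,w)\longmapsto(\beta v,\beta_vw)\tag{4}$$
is a bijection on ordered pairs, and $p\cup\{(v,\beta v),(w,\beta_vw)\}\in W$ for all $v,w$. Hence (4) restricts to a bijection between the arcs. In particular, $G_0$ and $G_1$ have equally many vertices and equally many arcs.

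### 5.2 From graphs to instances

Let $f\in\mathcal E$ witness XOR, and name its two distinguished values $0$ and $1$. The function $g(x)=\min_yf(x,y)-\min f$ lies in $\mathcal E$. It vanishes on $\{0,1\}$ and is positive elsewhere.

On $\{0,1\}^2$, the function $f(x,y)$ equals $\kappa xy$ plus unary terms, where
$$\kappa=f(0,0)+f(1,1)-f(0,1)-f(1,0)>0.$$
By (U2), $\mathcal E$ therefore contains functions $e_1(x)$ and $e_2(x,y)$ that equal $-x$ and $xy$ on Boolean arguments. For a graph $G$, put
$$F_G(x)=\sum_{v}\bigl(Lg(x_v)+e_1(x_v)\bigr)+\sum_{\text{arcs }(v,w)}e_2(x_v,x_w).$$

For large $L$, all minimisers are Boolean. At the indicator vector of a set $S$, the value is $-|S|$ plus the number of arcs inside $S$. Removing an end of such an arc from $S$ lowers the value. Thus $\min F_G=-\alpha(G)$.

Fix instances over $\Gamma_c$ that express $Lg+e_1$ and $e_2$ up to additive constants. Build an instance $I_G$ over $\Gamma$ in three steps.

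1. Place a copy of the first instance on each vertex of $G$ and a copy of the second on each arc, with fresh auxiliary variables.
2. Each constraint is a function of $\Gamma$ with some arguments fixed. Replace every fixed argument $d$ by a new variable $y_d$, shared by all copies.
3. Add one instance expressing $L'P(y)$, where $P$ is from Lemma 1 and $L'$ is large.

Let $Q(y)\in\langle\Gamma\rangle$ be the cost after step 2, minimised over all variables except $y$. By Lemma 1, $Q$ takes the constant value $Q(\mathrm{id})$ on $\operatorname{argmin}P$. Tie-breaking gives
$$\mathrm{Opt}(I_G)=L'\min P+Q(\mathrm{id})=\eta-\alpha(G).$$
Here $\eta$ collects the additive constants. For fixed $L$ and $L'$, it depends only on the numbers of vertices and arcs of $G$.

Apply this to the graphs of Lemma 6, using the same $L$, $L'$ and gadgets for both. Then $\mathrm{Opt}(I_{G_0})<\mathrm{Opt}(I_{G_1})$. With threshold $\tau=\mathrm{Opt}(I_{G_0})$, the first is a yes-instance and the second is a no-instance.

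### 5.3 The two instances are $C^k$-equivalent

In either encoding, use the same set $B$ and the same codes for weights, functions and the threshold in both structures. Every element can then be written as a pair (tag, base).

* An element of a vertex gadget has that vertex as its base.
* An auxiliary variable or constraint of an arc gadget has that arc as its base.
* Every other element has the empty base. These elements are common to both structures.

The tag identifies the element within its gadget or within the common part. Whether a tuple belongs to a relation depends only on its tags and on the equalities among the vertices in its bases. So each $p\in W$ induces a partial isomorphism $\hat p$, defined on the elements whose bases lie within the domain of $p$: keep the tag and apply $p$ to the base.

The restrictions of the maps $\hat p$ form a $k$-system. Indeed, a restriction with fewer than $k$ elements is contained in $\hat p$ for some $p\in W$ with $|p|\le2k-2$. The required bijection keeps tags, fixes the empty base, and acts on vertices by $\beta$ and on arcs by (4).

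The two structures are therefore $C^k$-equivalent, with or without the threshold. Since $k$ was arbitrary, (b) follows. ∎

## 6. Remarks

**Repeated constraints.** The instances $I_G$ may repeat a constraint, which both encodings permit. Forbidding this does not affect the theorem. Merging constraints with the same function and scope, and adding their weights, is an FPC interpretation, and $C^\omega$ is closed under such interpretations.

**The complexity dichotomy.** In Section 5.2, $L$ and $L'$ can be taken polynomial in the size of $G$. So XOR gives a polynomial-time reduction from Independent Set. Together with Proposition 5, this reproves the Thapper–Živný dichotomy: either the BLP is exact or the problem is NP-hard.

**Optimal solutions.** In case (a), FPC also defines an optimal assignment. Proposition 5 applies to $\Gamma_c$, so an optimal solution of the ordered instance $\bar I$ can be found in polynomial time by fixing its variables one at a time. By (3), its pullback is optimal for $I$.
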